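# A short proof of path regularity and mixing for the 2D Navier–Stokes equations with rough additive noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferrari proved that solutions of the stochastic 2D Navier–Stokes equations on a bounded domain have continuous paths in $D(A^\gamma)$ for $\gamma<\frac14+\varepsilon$, when the noise operator has range in $D(A^{1/4+\varepsilon})$. He deduced uniqueness and strong mixing of the invariant measure. We derive the regularity theorem from one scalar integral inequality, applied to the solution itself. We derive uniqueness and mixing from one coupling identity. Neither proof uses Galerkin approximations. The coupling also gives the strong Feller property in the energy space, which Ferrari left open.

## 1. Setting and results

Let $\mathcal D\subset\mathbb R^2$ be a nonempty bounded open set. Let $H$ and $V$ be the closures in $L^2$ and $H^1$ of the smooth, compactly supported, divergence-free fields on $\mathcal D$. Write $\|\cdot\|$ for the norm of $H$. Let $A$ be the Stokes operator, so that $V=D(A^{1/2})$ and $\|a\|_V=\|A^{1/2}a\|=\|\nabla a\|_{L^2}$. Put
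$$
E=D(A^{1/4}),\qquad \|a\|_E=\|A^{1/4}a\|,\qquad \langle B(a,b),\phi\rangle=-\int_{\mathcal D}(a\cdot\nabla\phi)\cdot b\quad(\phi\in V).
$$
We use three basic estimates:
$$
\|B(a,b)\|_{V'}\le c\|a\|_E\|b\|_E,\qquad 
\|a\|_E^2\le\|a\|\,\|a\|_V,\qquad 
\|A^\theta e^{-tA}\|_{\mathcal L(H)}\le t^{-\theta}\quad(0\le\theta\le1). \tag{1}
$$
The last two follow from the spectral theorem. The first is Hölder's inequality together with $E\subset L^4$. For this embedding, extension by zero maps $H$ into $L^2(\mathbb R^2)$ and $V$ into $H^1(\mathbb R^2)$. By interpolation it maps $E$ into $H^{1/2}(\mathbb R^2)\subset L^4(\mathbb R^2)$.

By (1), the energy space $X_T=C([0,T];H)\cap L^2(0,T;V)$ embeds in $L^4(0,T;E)$. Write
$$
\Lambda F(t)=\int_0^te^{-(t-s)A}F(s)\,ds .
$$
For $h\in H$ and $F\in L^2(0,T;V')$, the function $w=e^{-tA}h+\Lambda F$ is the unique solution in $X_T$ of $w'+Aw=F$, $w(0)=h$. It satisfies $\frac d{dt}\|w\|^2+2\|w\|_V^2=2\langle F,w\rangle$ [Te, Ch. III, §1].

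We study
$$
du+\big(Au+B(u,u)\big)\,dt=G\,dW,\qquad u(0)=x\in H,
$$
where $W$ is a cylindrical Wiener process in $H$ and $G\in\mathcal L(H)$. Fix $\varepsilon\in(0,\frac14]$. The two hypotheses are:

* **(H0)** $\operatorname{Ran}G\subset D(A^{1/4+\varepsilon})$.
* **(H1)** (H0) holds, $G$ is injective, and $V\subset\operatorname{Ran}G$.

We start from the same classical facts as Ferrari [DZ, Fl]. Under (H0), the process $z(t)=\int_0^te^{-(t-s)A}G\,dW_s$ has continuous paths in $D(A^\gamma)$ for every $\gamma<\frac14+\varepsilon$. The *generalized solution* is $u=u^x=z+v$, where $v$ is the unique solution in $X_T$ of
$$
v'+Av+B(z+v,z+v)=0,\qquad v(0)=x. \tag{2}
$$
It is a Markov process, and its transition probabilities $P_t(x,\cdot)$ admit an invariant probability measure $\mu$. The appendix proves these facts for completeness.

**Theorem 1 (regularity).** *Assume (H0). Almost surely, the following hold for all $T>0$ and $0\le\gamma<\frac14+\varepsilon$.*

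1. *If $x\in D(A^\gamma)$, then $u^x\in C([0,T];D(A^\gamma))$.*
2. *If $x\in H$, then $u^x\in C([t_0,T];D(A^\gamma))$ for all $0<t_0<T$.*

*For $v=u^x-z$, both statements hold for all $0\le\gamma<\frac12$.*

**Theorem 2 (mixing).** *Assume (H1).*

* **(a)** *For all $t>0$ and $x\in H$, the measures $P_t(x,\cdot)$ and $\mu$ are equivalent.*
* **(b)** *For every probability measure $\nu$ on $H$, $\|\nu P_t-\mu\|_{TV}\to0$ as $t\to\infty$. In particular, $\mu$ is the only invariant probability measure. Also, $P_t\varphi(x)$ and its time averages converge to $\int\varphi\,d\mu$ for all $x\in H$ and all bounded Borel $\varphi$.*
* **(c)** *For $0\le\gamma<\frac14+\varepsilon$ we have $\mu(D(A^\gamma))=1$, and every $P_t(x,\cdot)$ with $t>0$ charges every nonempty open subset of $D(A^\gamma)$.*
* **(d)** *For $t>0$, the map $x\mapsto P_t(x,\cdot)$ is continuous from $H$ to the total variation norm.*

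### Previous results and what is new

Flandoli [Fl] proved well-posedness and the existence of $\mu$. Flandoli and Maslowski [FM] and Ferrario [Fo] proved continuity in $D(A^{1/4})$ and uniqueness of $\mu$ when $V\subset\operatorname{Ran}G\subset D(A^{3/8+\varepsilon})$. Ferrari [Fe] lowered $\frac38$ to $\frac14$, and his is the only proof I know for this range.

His main theorem [Fe, Theorem 3.1] is Theorem 1 for $u^x$ under (H1). His application [Fe, Theorem 4.4], with the irreducibility and restricted strong Feller property proved for it, is contained in Theorem 2.

The main contribution here is the simpler proofs.

* **Regularity.** The proof in [Fe] uses Galerkin approximations, a fractional energy estimate, and Giga's three-parameter bounds on $B$. It continues with two Gronwall bootstraps, Hölder estimates in real interpolation spaces, the Arzelà–Ascoli theorem, and identification of the limit. Section 2 replaces all of this by (1) and Lemma 3.
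* **Mixing.** The proof in [Fe] also needs controllability, a support theorem, a truncated equation with its own Galerkin approximations, and the Bismut–Elworthy formula. Section 3 replaces these by identity (8) and Girsanov's theorem.

The statements also improve somewhat. Theorem 1 needs no nondegeneracy of $G$ and gives all $\gamma<\frac12$ for $v$. Theorem 2(d) gives the continuity in the norm of $H$ that is left open in [Fe, Remark 4.2(iii)].

The underlying ideas have classical sources. Splitting a critical coefficient into a bounded part and a small part goes back to Brezis and Kato [BK]. Fractional integration in time was used for Navier–Stokes by Fabes, Jones and Rivière [FJR]. A general theory of regularization in critical spaces, based on weighted maximal regularity, is surveyed in [AV]; we do not use it.

Coupling by change of measure comes from [ATW], and our coupling is a form of the singular feedback in [Wa]. For hyperdissipative equations, Wang and Xu [WX] shift the solution by $(1-t/T)e^{-tA}(y-x)$. This requires $B$ to take values in $\operatorname{Ran}G$. Our choice (7) removes $B$ from the control altogether.

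## 2. Proof of Theorem 1

Write $\|\cdot\|_q$ for the norm of $L^q(0,T)$, and put $I\varphi(t)=\int_0^t(t-s)^{-3/4}\varphi(s)\,ds$. The Hardy–Littlewood inequality [HL] says that $I:L^r\to L^q$ is bounded when $1<r<q<\infty$ and $\frac1r=\frac1q+\frac14$. With Hölder's inequality, it gives
$$
\|I(a\varphi)\|_q\le C_q\|a\|_4\|\varphi\|_q\qquad(4\le q<\infty). \tag{3}
$$

**Lemma 3.** *Let $4<p<\infty$. If $f\in L^4(0,T)$, $g\in L^p(0,T)$ and $0\le f\le g+cI(f^2)$ a.e., then $f\in L^p(0,T)$.*

*Proof.* Put $a=f\mathbf 1_{\{f>R\}}$ and $K\varphi=cI(a\varphi)$. Since $\|a\|_4\to0$ as $R\to\infty$, (3) lets us fix $R$ so that $K$ has norm at most $\frac12$ on both $L^4$ and $L^p$.

From $f^2\le R^2+af$ we get $f\le g_1+Kf$, where $g_1=g+4cR^2T^{1/4}\in L^p$. Since $K$ preserves order, iteration gives
$$
f\le\sum_{j<n}K^jg_1+K^nf .
$$
The sum converges in $L^p$, and $K^nf\to0$ in $L^4$. Hence $0\le f\le\sum_{j\ge0}K^jg_1\in L^p$. ∎

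**Proof of Theorem 1.** Fix a path of $z$ with the continuity stated in Section 1. It suffices to prove the assertions for $v$. The case $\gamma=0$ is part of $v\in X_T$, so let $0<\gamma<\frac12$.

Since $z$ is bounded in $E$ and $v\in X_T$, the function $f(t)=\|u(t)\|_E$ lies in $L^4(0,T)$. Hence $B(u,u)\in L^2(0,T;V')$, and (2) reads
$$
v=e^{-tA}x-\Lambda B(u,u). \tag{4}
$$

*Step 1: integrability.* Let $x\in D(A^\gamma)$, and choose $p$ with
$$
\big(\tfrac14-\gamma\big)_+<\tfrac1p<\tfrac14-\tfrac\gamma2 . \tag{5}
$$
By (1) and (4),
$$
f\le g+cI(f^2),\qquad\text{where}\quad g(t)=\|e^{-tA}x+z(t)\|_E\le C\big(1+t^{-(1/4-\gamma)_+}\big).
$$
The left inequality in (5) gives $g\in L^p$. By Lemma 3, $f\in L^p$.

*Step 2: continuity.* Let $F=A^{-1/2}B(u,u)$ on $(0,T)$ and $F=0$ elsewhere. Since $\|F\|\le cf^2$, we have $F\in L^{p/2}(\mathbb R;H)$. Moreover,
$$
A^\gamma\Lambda B(u,u)(t)=\int_0^TA^{\gamma+1/2}e^{-sA}F(t-s)\,ds .
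$$
The kernel has norm at most $s^{-\gamma-1/2}$. The right inequality in (5) says that $\gamma+\frac12<1-\frac2p$, so this bound lies in $L^{(p/2)'}(0,T)$.

By Hölder's inequality and the continuity of translations in $L^{p/2}$, the integral converges in $H$ and is continuous in $t\in[0,T]$. The term $e^{-tA}x$ is also continuous in $D(A^\gamma)$. So (4) proves assertion 1.

*Step 3: data in $H$.* For a.e. $s\in(0,t_0)$ we have $v(s)\in V\subset D(A^\gamma)$. The pair $v(s+\cdot)$, $z(s+\cdot)$ solves (2) with initial value $v(s)$. Steps 1 and 2 used nothing about $z$ except its boundedness in $E$. They therefore give $v\in C([s,T];D(A^\gamma))$, which proves assertion 2. ∎

**Remark (the a priori estimate).** The argument also gives a bound that is uniform for $x$ in bounded subsets of $D(A^\gamma)$, as in [Fe, Lemma 3.5]. Cut $(0,T)$ into $n\le1+(2cC_p\|f\|_4)^4$ consecutive intervals $J_i$ with $cC_p\|f\|_{L^4(J_i)}\le\frac12$. The numbers $m_i=\|f\|_{L^p(J_i)}$ are finite by Lemma 3, and (3) gives $m_i\le\|g\|_p+\frac12\sum_{j\le i}m_j$. Hence $m_i\le2^i\|g\|_p$, and
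$$
\|f\|_p\le4\|g\|_p\exp\big(C\|f\|_4^4\big).
$$
The energy estimate (6) below bounds $\|f\|_4$ in terms of $\|x\|$ and $z$. Step 2 gives $\sup_{t\le T}\|A^\gamma v(t)\|\le\|A^\gamma x\|+C\|f\|_p^2$.

## 3. Proof of Theorem 2

We use the usual well-posedness of 2D Navier–Stokes in the following form. It is proved in the appendix.

**Lemma 4.** *Fix a continuous $\chi:[0,T]\to[0,1]$. For $a\in L^4(0,T;E)$, $F\in L^2(0,T;V')$ and $h\in H$, the problem*
$$
w'+Aw+B(a,w)+B(w,a)+\chi B(w,w)=F,\qquad w(0)=h,
$$
*has a unique solution $w\in X_T$. It depends continuously on $(a,F,h)$, and for $t\le T$,*
$$
\|w(t)\|^2+\int_0^t\|w\|_V^2\le\Big(\|h\|^2+2\int_0^t\|F\|_{V'}^2\Big)\exp\Big(C\int_0^t\|a\|_E^4\Big). \tag{6}
$$

Equation (2) is the case $a=z$, $\chi=1$, $F=-B(z,z)$. Thus $u^x=S(x,z)$, where $S(x,z)=z+v$ is a deterministic continuous map $H\times Y_T\to Y_T$, and $Y_T=C([0,T];H)\cap L^4(0,T;E)$.

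### The coupling

Fix $T>0$ and $x,y\in H$. Write $u=u^x=z+v$ and $\chi(t)=1-t/T$. Let $w\in X_T$ solve
$$
w'+Aw+B(u,w)+B(w,u)+\chi B(w,w)=0,\qquad w(0)=y-x. \tag{7}
$$
The path $\tilde u=u+\chi w$ starts at $y$ and ends at $u(T)$. By bilinearity and (7),
$$
B(\tilde u,\tilde u)=B(u,u)-\chi\,(w'+Aw).
$$
Therefore
$$
(v+\chi w)'+A(v+\chi w)+B(\tilde u,\tilde u)=-w/T .
$$

By (H1) and the closed graph theorem, $G^{-1}:V\to H$ is bounded. Put $k=-G^{-1}w/T$ when $w\in V$, and $k=0$ otherwise. The last display says that $v+\chi w-\Lambda Gk$ solves (2) with data $(y,\,z+\Lambda Gk)$. That is, $\tilde u=S(y,z+\Lambda Gk)$. At time $T$ this becomes
$$
u^x(T)=S(y,\,z+\Lambda Gk)(T). \tag{8}
$$
By (6),
$$
\int_0^T\|k\|^2\le\frac C{T^2}\|x-y\|^2\exp\Big(C\int_0^T\|u^x\|_E^4\Big)<\infty\quad\text{a.s.} \tag{9}
$$
By Lemma 4, $w|_{[0,t]}$ is a continuous function of $z|_{[0,t]}$. So $w$ is continuous and adapted. As a Borel function of $w$, the process $k$ is predictable.

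For $R>0$, localize as in [LS, Theorem 7.4]:
$$
k_R(t)=k(t)\mathbf 1_{\{\int_0^t\|k\|^2\le R\}},\qquad 
\Omega_R=\Big\{\int_0^T\|k\|^2\le R\Big\},
$$
$$
M_R=\exp\Big(-\int_0^T\langle k_R,dW\rangle-\frac12\int_0^T\|k_R\|^2\Big).
$$
Since $\int_0^T\|k_R\|^2\le R$, we have $\mathbb EM_R=1$ and $\mathbb EM_R^2\le e^R$. Girsanov's theorem [DZ, Ch. 10] says that $W+\int_0^\cdot k_R$ is a cylindrical Wiener process on $[0,T]$ under $M_R\mathbb P$. Hence $z+\Lambda Gk_R$ has the same law under $M_R\mathbb P$ as $z$ has under $\mathbb P$.

On $\Omega_R$ we have $k_R=k$. So (8) gives, for every Borel set $\Gamma\subset H$,
$$
P_T(y,\Gamma)\ \ge\ \mathbb E\big[M_R\,\mathbf 1_{\Omega_R}\,\mathbf 1_\Gamma(u^x(T))\big]. \tag{10}
$$

### Consequences

**Proof of (a).** Suppose $P_T(y,\Gamma)=0$. Since $M_R>0$, and $\mathbb P(\Omega_R)\to1$ as $R\to\infty$, (10) gives $P_T(x,\Gamma)=0$. As $x$ and $y$ are arbitrary, all the measures $P_T(x,\cdot)$ have the same null sets. These are also the null sets of $\mu=\int P_T(y,\cdot)\,\mu(dy)$.

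**Proof of (b).** This follows from (a) by Doob's theorem [Do, Se]. Here is a direct proof.

By (a), the measure $\mu(dx)P_1(x,dy)$ has an a.e. positive density $\rho$ with respect to $\mu\otimes\mu$. Both of its marginals equal $\mu$. Hence
$$
Q\psi(y)=\int\rho(x,y)\psi(x)\,\mu(dx)
$$
preserves the mean and does not increase the $L^\infty(\mu)$ norm. Also $(\psi\mu)P_1=(Q\psi)\mu$.

Let $\psi$ be bounded with mean zero, and let $0<\delta<1$. We may replace $\rho$ by $\rho-\delta$ in the formula for $Q\psi$. Since $|\rho-\delta|\le\rho-\delta+2\delta\mathbf 1_{\{\rho<\delta\}}$,
$$
\|Q\psi\|_{L^1(\mu)}\le(1-\delta)\|\psi\|_{L^1(\mu)}+2\delta\|\psi\|_\infty\,(\mu\otimes\mu)(\rho<\delta).
$$
Iteration gives
$$
\limsup_{n\to\infty}\|Q^n\psi\|_{L^1(\mu)}\le2\|\psi\|_\infty\,(\mu\otimes\mu)(\rho<\delta),
$$
and the right side tends to $0$ as $\delta\to0$.

Taking $\psi=d\nu/d\mu-1$ proves (b) along integer times when $\nu$ has a bounded density. For general $\nu$, part (a) gives $\nu P_1\ll\mu$, so $\nu P_1$ is a limit in total variation of probability measures with bounded densities. Since no $P_t$ increases total variation distances, (b) follows.

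**Proof of (c).** Closed balls of $D(A^\gamma)$ are closed in $H$. By separability, Borel subsets of $D(A^\gamma)$ are therefore Borel in $H$. Theorem 1 gives $P_1(x,D(A^\gamma))=1$ for all $x$, so $\mu(D(A^\gamma))=1$.

Let $U$ be open in $D(A^\gamma)$ and let $y\in U$. By Theorem 1, $P_s(y,U)\to1$ as $s\downarrow0$. By (a), $\mu(U)>0$, and then $P_t(x,U)>0$ for all $t>0$ and $x\in H$. (Small times are used in a similar way in [WX].)

**Proof of (d).** By (10),
$$
\sup_\Gamma\big(P_T(x,\Gamma)-P_T(y,\Gamma)\big)\le\mathbb P(\Omega_R^c)+\mathbb E|1-M_R|\le\mathbb P(\Omega_R^c)+\sqrt{e^R-1}.
$$
The left side is half the total variation norm of the difference. Fix $x$ and $R$. The exponential in (9) does not depend on $y$, so $\mathbb P(\Omega_R^c)\to0$ as $y\to x$ in $H$. Now let $R\downarrow0$. ∎

## Appendix. The standard background

Nothing in this appendix is new. It makes the paper self-contained and shows that no regularity of $\partial\mathcal D$ is needed.

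### A.1. Proof of Lemma 4

*Energy estimate.* For $b\in E$ and $w\in V$ we have $\langle B(b,w),w\rangle=0$, by integration by parts and density. Suppose that $a,b\in L^4(0,T;E)$ and that $w\in X_T$ solves
$$
w'+Aw+B(b,w)+B(w,a)=F. \tag{11}
$$
By (1), $|\langle B(w,a),w\rangle|\le c\|a\|_E\|w\|^{1/2}\|w\|_V^{3/2}$. The energy identity and Young's inequality give
$$
\tfrac d{dt}\|w\|^2+\|w\|_V^2\le C\|a\|_E^4\|w\|^2+2\|F\|_{V'}^2. \tag{12}
$$
Gronwall's lemma yields (6) for every solution of (11). The equation of Lemma 4 is (11) with $b=a+\chi w$.

*Uniqueness and continuity.* The difference $d=w_1-w_2$ of two solutions with data $(a_i,F_i,h_i)$ satisfies
$$
d'+Ad+B(a_1+\chi w_1,d)+B(d,a_1+\chi w_2)=F_1-F_2-B(a_1-a_2,w_2)-B(w_2,a_1-a_2).
$$
This has the form (11). So (6) shows that $d=0$ if the data agree, and that $d\to0$ in $X_T$ as $(a_1,F_1,h_1)\to(a_2,F_2,h_2)$.

*Existence.* The energy identity and (1) show that $\Lambda:L^2(0,\tau;V')\to L^4(0,\tau;E)$ has norm at most $1$. Let $\delta=1/(8c)$. Choose $\tau$ so small that $a$ and $e^{-tA}h+\Lambda F$ have norm at most $\delta/2$ in $L^4(0,\tau;E)$. By (1), the map
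$$
w\mapsto e^{-tA}h+\Lambda\big(F-B(a,w)-B(w,a)-\chi B(w,w)\big)
$$
is a contraction of the closed $\delta$-ball of that space. Its fixed point is a solution in $X_\tau$.

Continue this solution to a maximal interval with endpoint $\tau^*\le T$. By (6), $w\in L^4(0,\tau^*;E)$. Hence $w'+Aw\in L^2(0,\tau^*;V')$, and so $w\in X_{\tau^*}$. If $\tau^*<T$, we could restart from $w(\tau^*)$. Thus $\tau^*=T$. ∎

### A.2. The process $z$ and the Markov property

Let $(e_j)$ be an orthonormal eigenbasis of $A$, with nondecreasing eigenvalues $\lambda_j$. Min–max comparison with the Dirichlet Laplacian on a square containing $\mathcal D$ gives $\lambda_j\ge c'j$ for some $c'>0$. Put $\kappa=\frac14+\varepsilon$. By the closed graph theorem $A^\kappa G$ is bounded, so $\sigma_j:=\|G^*e_j\|\le C\lambda_j^{-\kappa}$.

The coordinate $\langle z,e_j\rangle$ is a scalar Ornstein–Uhlenbeck process. Its increment between times $s$ and $t$ has variance at most $\sigma_j^2(1-e^{-\lambda_j|t-s|})/\lambda_j$. For $0\le\gamma<\kappa$ and $0<\theta<2(\kappa-\gamma)$, it follows that
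$$
\mathbb E\|A^\gamma(z(t)-z(s))\|^2\le C|t-s|^\theta\sum_j\lambda_j^{2\gamma-2\kappa-1+\theta}\le C'|t-s|^\theta .
$$
Equivalence of Gaussian moments and Kolmogorov's criterion give continuous paths in $D(A^\gamma)$.

By uniqueness, $u(s+\cdot)=S(u(s),z^s)$, where $z^s(t)=z(s+t)-e^{-tA}z(s)$. The process $z^s$ has the law of $z$ and is independent of the past up to time $s$. So $u$ is Markov. It is Feller because $S$ is continuous.

### A.3. Existence of $\mu$

We combine the damping used in [Fl] with a logarithmic estimate as in [DG]. Define $z_\alpha$ like $z$, with $A+\alpha$ in place of $A$. By dominated convergence,
$$
\sup_t\mathbb E\|z_\alpha(t)\|_E^4\le3\Big(\sum_j\frac{\lambda_j^{1/2}\sigma_j^2}{2(\lambda_j+\alpha)}\Big)^2=:\eta_\alpha\to0\qquad(\alpha\to\infty).
$$
The difference $w=u^0-z_\alpha$ lies in $X_T$ and starts at $0$. It solves (11) with $a=z_\alpha$, $b=u^0$ and $F=\alpha z_\alpha-B(z_\alpha,z_\alpha)$. Note that $C_\alpha:=\sup_t\mathbb E\|F(t)\|_{V'}^2<\infty$.

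Divide (12) by $N+\|w\|^2$, where $N>0$, and integrate. The derivative term contributes $\log(1+\|w(T)\|^2/N)\ge0$. Therefore
$$
\frac1T\int_0^T\mathbb E\,\frac{\|w\|_V^2}{N+\|w\|^2}\,dt\le C\eta_\alpha+\frac{2C_\alpha}N .
$$
The fraction on the left is at least $(1+\lambda_1^{-1})^{-1}$ when $\|w\|_V^2\ge N$. Also $\mathbb P(\|z_\alpha(t)\|_E\ge1)\le\eta_\alpha$.

Choose $\alpha$ large and then $N$ large. The measures $\frac1T\int_0^TP_t(0,\cdot)\,dt$ then give arbitrarily small mass, uniformly in $T$, to the complement of a ball of $E$. Closed balls of $E$ are compact in $H$, so these measures are tight. Since the semigroup is Feller, any weak limit point as $T\to\infty$ is invariant (Krylov–Bogoliubov). ∎
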